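# Exact level density and fluctuations of the γ-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the hard-edge equilibrium problem of the log-gas with interaction $|x-y||x^\theta-y^\theta|^\gamma$, for all $\theta,\gamma>0$ and a general confining potential. The density is a superposition of dilations of one explicit measure, obtained by factorizing $\cot\pi s+\gamma\cot(\pi s/\theta)$. For polynomial potentials we determine all $(\theta,\gamma)$ for which the density is algebraic; four exceptional pairs appear. We also prove a central limit theorem for linear statistics, with an explicit variance. It shows that the effective potential introduced for this model reproduces the density but not the two-point correlations.

## 1. Introduction

The Muttalib–Borodin (MB) ensembles [4, 5] add a second two-body repulsion to the log-gas of random matrix theory. Yadav, Alam, Muttalib and Wang [1] (YAMW below) gave this repulsion a variable strength, to model three-dimensional disordered conductors. Their γ-ensemble has the joint probability density function (jpd)
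$$
p(\{x_i\})\propto\prod_{i=1}^Ne^{-NV(x_i)}\prod_{i<j}|x_i-x_j|\,|x_i^\theta-x_j^\theta|^\gamma,\qquad x_i>0. \tag{1}
$$

For $\gamma=1$ the level density was found by Claeys and Romano (CR) [6], and the hard edge has since been studied in detail [7, 8]. For $\theta>1$ and $\gamma\ne1$, YAMW reduced the problem to an integral equation for an effective MB potential, which they solved numerically. At $\theta=2$ they estimated how the hard-edge exponent moves from $-1/3$ to $-1/2$ as $\gamma$ decreases. Later numerical work [2] found a transition to a soft edge, and [3] left the two-point function of (1) open.

Some special values of $\theta$ are covered by other theories. The case $\theta=1$ is a β-ensemble, and $\theta=2$ is the eigenvalue gas of the $O(n)$ model [9, 10]. Borot and Eynard [11] related algebraic solutions of similar equations to finite reflection groups. Gaussian fluctuations are known for β-ensembles [12], for certain determinantal biorthogonal ensembles [13, 14], and for analytic additional interactions [15]. The ensemble (1) is in general not determinantal, and its additional interaction is singular at the hard edge.

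In this work we allow all $\theta,\gamma>0$ and obtain three main results.

- **Density (Theorem 1).** We give a necessary and sufficient condition for the support to be $[0,b]$, and an explicit density whenever it is. The generic hard-edge exponent is $z_1-1$, where $z_1$ is the first positive root of $\cot\pi z+\gamma\cot(\pi z/\theta)=0$.
- **Algebraicity (Theorem 2).** For polynomial $V$ we list all $(\theta,\gamma)$ for which this density is algebraic.
- **Fluctuations (Theorem 3).** For strictly increasing $xV'(x)$, linear statistics are asymptotically Gaussian, with an explicit variance that depends on $V$ only through $b$.

We use several ideas from elsewhere. Factorizations with interlacing zeros and poles are familiar for meromorphic Lévy processes [16], and Wiener–Hopf methods were applied to a related sinh-model in [17]. Writing an equilibrium measure as an integral of unweighted ones goes back to Buyarov and Rakhmanov [18]. The proof of Theorem 3 combines Stein's method, as in [19], with the convexity of the interaction, as in [20].

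Section 2 factorizes the equilibrium problem. Sections 3 and 4 give the density and the effective potential, and Section 5 specializes to $\theta=2$. Section 6 locates the transition to a non-diverging density. Sections 7 and 8 treat algebraicity and fluctuations. The proof of Theorem 3 is in the Appendix.

## 2. The equilibrium problem

Put $\beta=1+\gamma$ and $\kappa=1+\gamma\theta$. Throughout we assume that $V\in C[0,\infty)\cap C^2(0,\infty)$, that $V(0)=0$, and that for some $\varepsilon>0$
$$
x(xV')'=O(x^\varepsilon)\quad(x\to0),\qquad V(x)/\ln x\to\infty\quad(x\to\infty). \tag{2}
$$
Then $W(u)=V(e^u)$ and its first two derivatives are $O(e^{\varepsilon u})$ as $u\to-\infty$.

Let $Q(x,y)=\ln|x-y|+\gamma\ln|x^\theta-y^\theta|$ and $U^\mu(x)=\int Q(x,y)\,d\mu(y)$. The equilibrium measure $\mu$ minimizes
$$
I(\mu)=-\tfrac12\iint Q\,d\mu\,d\mu+\int V\,d\mu
$$
over probability measures on $[0,\infty)$. The kernel $Q$ is a positive combination of the logarithmic kernel and its pull-back by $x^\theta$, so the standard theory [21, Ch. I] applies. The energy $-\iint Q$ is strictly positive on nonzero compactly supported signed measures of mass zero and finite energy. The minimizer is unique and compactly supported. It is characterized by the Euler–Lagrange (EL) conditions: for some constant $\ell$, $U^\mu-V\ge\ell$ on $\operatorname{supp}\mu$, and $U^\mu-V\le\ell$ outside a set of zero capacity.

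In the variable $u=\ln x$ the interaction is governed by $h_0(u)=\ln|1-e^u|+\gamma\ln|1-e^{\theta u}|$. The classical integral $\int_0^\infty x^{-s-1}\ln|1-x|\,dx=\pi\cot(\pi s)/s$ gives
$$
\int_{\mathbb R}e^{-su}h_0(u)\,du=\frac{K(s)}{s},\qquad K(s)=\pi\Big(\cot\pi s+\gamma\cot\frac{\pi s}{\theta}\Big), \tag{3}
$$
for $0<\operatorname{Re}s<\min(1,\theta)$.

The positive poles $p_1<p_2<\cdots$ of $K$ are the points of $\mathbb N\cup\theta\mathbb N$. All are simple, with positive residues. Since $\operatorname{Im}K(s)$ and $\operatorname{Im}s$ have opposite signs, the zeros of $K$ are real. Since $K'<0$ on the real axis, the positive zeros are simple and interlace the poles:
$$
0<z_1<p_1<z_2<p_2<\cdots .
$$
Also $K(p_1/2)\ge0$, so $z_1\ge p_1/2$. By interlacing, the following product converges:
$$
\Phi(s)=\prod_{j\ge1}\frac{1+s/z_j}{1+s/p_j}. \tag{4}
$$

**Lemma 1.**

(a) $sK(s)=\kappa\,\Phi(s)\Phi(-s)$.

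(b) $\Phi(s)\sim(\pi\beta s/\kappa)^{1/2}$ as $s\to+\infty$.

(c) There are $a_j,\tilde a_j>0$ such that
$$
\frac1{\Phi(s)}=\sum_j\frac{a_j}{s+z_j},\qquad \frac{\Phi(s)}s=\frac1s+\sum_j\frac{\tilde a_j}{s+p_j}.
$$
Explicitly, $a_j=\kappa\Phi(z_j)/(z_j|K'(z_j)|)$.

(d) For $\delta<z_1$, $|\Phi(s)|\asymp(1+|s|)^{1/2}$ on the strip $|\operatorname{Re}s|\le\delta$.

*Proof.* (a) The function $s^{-1}K(s)\sin(\pi s)\sin(\pi s/\theta)$ is even, entire and of exponential type. Its zeros are simple and lie at $\pm z_j$ and at $\pm(\mathbb N\cap\theta\mathbb N)$. Divide its Hadamard product by those of the two sines, and use $sK(s)\to\kappa$ as $s\to0$.

(b) For $s,a>0$ we have $\ln(1+s/a)=\frac s\pi\int_0^\infty\ln(1+k^2/a^2)\frac{dk}{k^2+s^2}$. Summing over the factors of (4) and using (a) at $ik$ gives
$$
\ln\Phi(s)=\frac s\pi\int_0^\infty\ln\Big[\frac{\pi k}\kappa\Big(\coth\pi k+\gamma\coth\frac{\pi k}\theta\Big)\Big]\frac{dk}{k^2+s^2}.
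$$
Substitute $k=st$ and let $s\to\infty$.

(c) By interlacing, the partial products of $1/\Phi$ and of $\Phi/s$ have positive residues, so they are Stieltjes functions. This class is closed under pointwise limits [22, Ch. 2]. The limits are meromorphic, and they vanish at $+\infty$ by (b). This gives the expansions. The value of $a_j$ follows from (a).

(d) On the strip, $|s+z_j|\ge c(|s|+z_j)$, and likewise for $p_j$. Hence (c) gives $c\,\Phi(|s|)\le|\Phi(s)|\le C\,\Phi(|s|)$. Now use (b). ∎

Define, for $u>0$,
$$
w(u)=\sum_ja_je^{-z_ju},\qquad g(u)=1+\sum_j\tilde a_je^{-p_ju},
$$
and set both to zero for $u\le0$. Their Laplace transforms are $1/\Phi(s)$ and $\Phi(s)/s$. Therefore $\int w=1$, and $g*w=1$ on $(0,\infty)$. Karamata's theorem for monotone densities gives
$$
w(u)\sim\frac1\pi\Big(\frac\kappa{\beta u}\Big)^{1/2}\qquad(u\downarrow0). \tag{5}
$$
Let $\omega$ be the probability measure on $(0,1)$ given by
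$$
d\omega(x)=\sum_ja_jx^{z_j-1}dx,\qquad\text{so that}\qquad\int x^s\,d\omega=\frac1{\Phi(s)} .
$$
Let $\omega_y$ be its dilation to $(0,y)$. The next lemma says that $\omega_y$ plays the role of the arcsine law.

**Lemma 2.** With $G(u)=\int_{-\infty}^ug$,
$$
U^{\omega_y}(x)=U^\omega(0)+\kappa\ln y+\kappa\,G(\ln(x/y)).
$$
In particular, $U^{\omega_y}$ is constant on $[0,y]$.

*Proof.* By homogeneity we may take $y=1$. We have $U^\omega(e^u)-U^\omega(0)=\int h_0(u+r)w(r)\,dr$. For $0<\operatorname{Re}s<z_1$, its two-sided Laplace transform converges absolutely and equals
$$
\frac{K(s)}{s\,\Phi(-s)}=\frac{\kappa\Phi(s)}{s^2}.
$$
This is the transform of $\kappa G$. Both functions are continuous, by (5), so they agree. ∎

## 3. Level density

The potential enters through the function
$$
T(y)=\frac1\kappa\int_0^1yx\,V'(yx)\,d\omega(x). \tag{6}
$$
With $\tau(t)=T(e^t)$, this reads $\tau=\kappa^{-1}w*W'$. So $\tau$ is $C^1$, both $\tau$ and $\tau'$ are $O(e^{\varepsilon t})$ at $-\infty$, and $\kappa\,g*\tau=W$. For $0<x<b$ put
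$$
\sigma_b(x)=\frac1x\int_x^bw\Big(\ln\frac yx\Big)T'(y)\,dy=\sum_ja_jx^{z_j-1}\int_x^by^{-z_j}T'(y)\,dy. \tag{7}
$$

**Theorem 1.** Let $\theta,\gamma>0$.

(i) The support of $\mu$ is $[0,b]$ if and only if the following three conditions hold:

- $T(b)=1$;
- $\sigma_b\ge0$, and $\sigma_b$ vanishes identically on no subinterval of $(0,b)$;
- $\int_b^xg(\ln(x/y))\,(T(y)-1)\,dy/y\ge0$ for all $x>b$.

In that case $\mu$ has density $\sigma=\sigma_b$, and $\int x^sd\mu=\Phi(s)^{-1}\int_0^by^sT'(y)\,dy$ for $s\ge0$.

(ii) If $xV'(x)$ is nondecreasing, then $T(b)=1$ has a unique solution, the conditions in (i) hold, and $\sigma>0$ on $(0,b)$.

(iii) If the support is $[0,b]$, then
$$
\sigma(x)=\Big[\frac2\pi\sqrt{\kappa/\beta}\;T'(b)+o(1)\Big]\sqrt{1-x/b}\qquad(x\uparrow b).
$$
If moreover $\varepsilon>z_1$, as is the case for $V\in C^2[0,\infty)$, then
$$
\sigma(x)=[C_0+o(1)]\,x^{z_1-1}\quad(x\downarrow0),\qquad C_0=a_1\int_0^by^{-z_1}T'(y)\,dy. \tag{8}
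$$
Both constants are positive in case (ii).

*Proof.* (i) For any $b>0$, consider the signed measure of mass one
$$
\mu_b=\int_0^b\omega_y\,T'(y)\,dy+(1-T(b))\,\omega_b .
$$
By Lemma 2, $|\mu_b|$ has finite energy. Let $\tau_*$ equal $\tau$ on $(-\infty,\ln b)$ and $1$ on $[\ln b,\infty)$. Lemma 2 and an integration by parts give $U^{\mu_b}(e^u)=\ell_b+\kappa(g*\tau_*)(u)$, with $\ell_b$ constant. Subtracting $W=\kappa\,g*\tau$, we find
$$
U^{\mu_b}(x)-V(x)=\ell_b-\kappa\,\mathbf 1_{x>b}\int_b^xg\Big(\ln\frac xy\Big)(T(y)-1)\frac{dy}y. \tag{9}
$$

If the three conditions hold, then $\mu_b=\sigma_b\,dx$ is a probability measure with support $[0,b]$. It satisfies the EL conditions by (9), so it equals $\mu$.

Conversely, suppose $\operatorname{supp}\mu=[0,b]$. Then $U^{\mu-\mu_b}$ is constant on $[0,b]$ outside a set of zero capacity. So $\mu-\mu_b$ has zero mass and zero energy, and $\mu=\mu_b$. If $T(b)>1$, then (5) makes the density of $\mu_b$ negative near $b$. If $T(b)<1$, then (9) violates the EL inequality just to the right of $b$. Hence $T(b)=1$. The other two conditions now follow from $\mu=\mu_b$ and (9). The moments follow from $\int x^sd\omega_y=y^s/\Phi(s)$.

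(ii) Here $W$ is convex and $W'$ increases from $0$ to $\infty$, so the same holds for $\tau$. Since $w>0$, we have $\tau'(t)=\kappa^{-1}(w*W'')(t)>0$ whenever $\tau(t)>0$. All the assertions follow.

(iii) The density of $\mu$ in the variable $u$ is
$$
\psi(u)=e^u\sigma(e^u)=\int_u^{\ln b}w(t-u)\,\tau'(t)\,dt. \tag{10}
$$
The behaviour at $b$ follows from (5). At the origin, write
$$
e^{-z_1u}\psi(u)=\int_u^{\ln b}e^{z_1(t-u)}w(t-u)\cdot e^{-z_1t}\tau'(t)\,dt .
$$
The function $e^{z_1r}w(r)$ is integrable near $0$ and tends to $a_1$ at infinity. The second factor is $O(e^{(\varepsilon-z_1)t})$. Dominated convergence gives (8). ∎

For $\theta>1$ we have $K(1/2)>0$, so $1/2<z_1<1$ and $\cot(\pi z_1/\theta)>0$. Hence $z_1$ is strictly increasing in $\gamma$. The exponent $z_1-1$ rises from $-1/2$ as $\gamma\to0$ to the CR value $-1/(1+\theta)$ at $\gamma=1$.

Now let $V=\sum_{k\ge1}v_kx^k$ be a polynomial. Then $T(y)=\sum_kT_ky^k$ with $T_k=kv_k/(\kappa\Phi(k))$. We integrate (7) term by term. The integer powers of $x$ cancel, because $\sum_ja_j/(z_j-k)=1/\Phi(-k)=0$. What remains is
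$$
x\sigma_b(x)=\sum_ja_jP(-z_j)\Big(\frac xb\Big)^{z_j},\qquad P(s)=\sum_k\frac{kT_kb^k}{s+k}. \tag{11}
$$
For the linear potential $V=v_1x$ this gives
$$
b=\frac{\kappa\Phi(1)}{v_1},\qquad\int x^sd\mu=\frac{b^s}{(s+1)\Phi(s)},\qquad\sigma(x)=\frac1x\sum_j\frac{a_j}{1-z_j}\Big(\frac xb\Big)^{z_j}. \tag{12}
$$

## 4. Effective potential

The effective potential of YAMW is the potential whose MB equilibrium measure is $\mu$. On the support it equals $U_1+U_2$ up to a constant, where $U_1=\int\ln|x-y|\,d\mu(y)$ and $U_2=\int\ln|x^\theta-y^\theta|\,d\mu(y)$. Define
$$
V_{\rm eff}(x)=\frac{2}{1+\gamma}V(x)+\frac{1-\gamma}{1+\gamma}\int\ln\frac{x^\theta-y^\theta}{x-y}\,d\mu(y). \tag{13}
$$
Then $U_1+U_2-V_{\rm eff}=\frac2{1+\gamma}(U^\mu-V)$ on all of $[0,\infty)$. So $\mu$ satisfies the MB EL conditions for (13). Together with (7), this solves the integral equation of [1].

In the setting of (8), substitute $y=xe^{-u}$ in (13). Dominated convergence, (3) and $K(z_1)=0$ give
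$$
V_{\rm eff}(x)-V_{\rm eff}(0)=\Big[\frac{\pi(1-\gamma)C_0}{z_1}\cot\frac{\pi z_1}\theta+o(1)\Big]x^{z_1}.
$$
This cusp is what changes the hard-edge exponent.

For $\theta>1$ the quotient in (13) increases with $x$, since $x^\theta$ is strictly convex. Hence **for $\theta>1$, $\gamma<1$ and nondecreasing $V$, the effective potential is strictly increasing.** The numerical study [2] reports a minimum of $V_{\rm eff}$ near the origin for $V=2x$ and $V=0.2x^2$, with $1<\theta<2$ and $\gamma<1$. By (13), the exact effective potential has no such minimum.

## 5. Results for θ = 2

First let $\theta=n/m$ in lowest terms. Then $K$ has period $n$, with $d=n+m-1$ zeros and $d$ poles in $(0,n]$. The product (4) becomes
$$
\Phi(s)=\prod_{i=1}^d\frac{\Gamma((s+p_i)/n)\,\Gamma(z_i/n)}{\Gamma((s+z_i)/n)\,\Gamma(p_i/n)}. \tag{14}
$$

For $\theta=2$ we have $K(s)=\pi(\beta\cos\pi s+\gamma)/\sin\pi s$. Thus
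$$
z_{1,2}=1\mp\nu,\qquad\nu=\frac1\pi\arccos\frac\gamma{1+\gamma},\qquad\Phi(1)=\frac1{\nu\sqrt\kappa},\qquad\Phi(2)=\frac2{1-\nu^2}. \tag{15}
$$
For the potential $V=2x$ used by YAMW, (12) gives
$$
\sigma(x)=\frac2\pi\sqrt{\frac2{1+\gamma}}\;\sinh\Big(\nu\operatorname{arccosh}\frac bx\Big),\qquad b=\frac{\sqrt{1+2\gamma}}{2\nu}. \tag{16}
$$
To check this, compare (12) and (14) with the beta integral
$$
\int_0^1x^s\sinh\Big(\nu\operatorname{arccosh}\frac1x\Big)dx=\frac{\nu\,2^{s-1}\,\Gamma(\frac{s+1+\nu}2)\Gamma(\frac{s+1-\nu}2)}{\Gamma(s+2)} .
$$
The exponent estimated in [1] is therefore exactly $-\nu$. This special case reproduces the known form of the critical $O(n)$ solution [9, 10], at loop weight $-2\gamma/(1+\gamma)$.

## 6. Non-diverging density

For $V=x^2-\rho x$, a transition to a soft edge was located numerically in [2] at one value of $(\theta,\rho)$. Theorem 1 gives the whole phase boundary.

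**Corollary.** Let $\theta\ge1$, $\gamma>0$, $V=x^2-\rho x$, and
$$
\rho_c=2(1-z_1)\,\Phi(1)\sqrt{\frac{2\kappa}{z_1(2-z_1)\Phi(2)}} .
$$

- For $\rho<\rho_c$ the support is $[0,b]$, and $\sigma(x)\asymp x^{z_1-1}$ at the origin.
- For $\rho=\rho_c$ the support is $[0,b]$, and $\sigma(x)\asymp x^{z_2-1}\to0$.
- For $\rho>\rho_c$ the support is an interval $[a,b]$ with $a>0$.

*Proof.* The equation $T(b)=1$ has one positive root, and $T>1$ beyond it. Put $q=T_2b^2$. Then $\rho=\kappa\Phi(1)\sqrt{T_2}\,(q-1)/\sqrt q$, which increases with $q$, and
$$
P(-z)=\frac{2-(1+q)z}{(1-z)(2-z)} .
$$
The value $q=(2-z_1)/z_1$ corresponds to $\rho=\rho_c$. So $P(-z_1)$ has the sign of $\rho_c-\rho$.

For $\rho\le0$, apply Theorem 1(ii). For $0<\rho\le\rho_c$ we have $q>1$ and $z_1<1<z_2<2$. The coefficients in (11) are then nonnegative for $z_j<2$ and negative for $z_j>2$, and $P(-z_2)>0$. Hence $\sigma_b(x)/x$ is strictly decreasing. It tends to zero at $b$, so $\sigma_b>0$ and Theorem 1(i) applies. The exponents are read from (11).

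For $\rho>\rho_c$, $\sigma_b$ is negative near $0$, so the support is not of the form $[0,b]$. It is nevertheless an interval. Indeed, for $\theta\ge1$ the function $Q(\cdot,y)$ is concave on each side of $y$. So $V-U^\mu$ would be strictly convex across any gap of the support, contradicting the EL conditions. ∎

By (15), $\rho_c=2$ for every $\gamma$ when $\theta=2$. At that value of $\theta$, changing $\gamma$ alone cannot cause the transition.

## 7. Algebraic densities

The density (16) is algebraic when $\nu$ is rational. We now find all cases of this kind.

**Theorem 2.** Let $V$ be a polynomial with $\operatorname{supp}\mu=[0,b]$.

(i) The density $\sigma$ satisfies a nontrivial linear differential equation with polynomial coefficients if and only if $\theta$ is rational.

(ii) The density $\sigma$ is algebraic if and only if one of the following holds:

1. $\theta=1$;
2. $\gamma=1$ and $\theta$ is rational;
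3. $\theta=2$ and $\gamma/(1+\gamma)\in\cos(\pi\mathbb Q)$, or $\theta=1/2$ and $1/(1+\gamma)\in\cos(\pi\mathbb Q)$;
4. $\theta\in\{3,4\}$ and $\gamma=\sqrt5+2$, or $\theta\in\{1/3,1/4\}$ and $\gamma=\sqrt5-2$.

*Proof.* Since $P(0)=T(b)=1$, all but finitely many coefficients in (11) are nonzero.

**Irrational $\theta$.** No two of the $z_j$ differ by an integer. Indeed, two such zeros would have equal values of $\cot\pi z$, hence of $\cot(\pi z/\theta)$, so their difference would also lie in $\theta\mathbb Z$.

A differential equation for $x\sigma$ can be written as a finite sum $\sum_{l\ge0}x^lq_l(x\frac d{dx})(x\sigma)=0$, with polynomials $q_l$ and $q_0\ne0$. Insert (11). The exponents $z_j+l$ are distinct, so $q_0(z_j)=0$ for infinitely many $j$, which is impossible. In particular $\sigma$ is not algebraic.

**A hypergeometric equation.** Let $\theta=n/m$ and $d=n+m-1$ as in (14). Then $\Phi(s+n)/\Phi(s)=\prod_{i\le d}(s+p_i)/(s+z_i)$. Taking residues of $1/\Phi$ gives
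$$
\frac{a_{j+d}}{a_j}=\prod_{i\le d}\frac{z_j+n-p_i}{z_j+n-z_i}.
$$
Choose an integer $r$ with $rn\ge\deg V$, and put $\Pi(z)=\prod_{i\le rd}(p_i-z)$. Then $\tilde P(z)=P(-z)\Pi(z)$ is a polynomial. The numbers $c_j=a_j/\Pi(z_j)$ satisfy the same recurrence with $p_i$ replaced by $p_i+rn$. So $y(t)=\sum_jc_jt^{z_j/n}$ solves
$$
\prod_{i\le d}\Big(\vartheta-\frac{z_i}n\Big)y=t\prod_{i\le d}\Big(\vartheta+1-r-\frac{p_i}n\Big)y,\qquad\vartheta=t\frac d{dt}. \tag{17}
$$
By (11), $x\sigma(x)=\tilde P(n\vartheta)y$ at $t=(x/b)^n$. This proves (i).

We use two results of Beukers and Heckman [23, Prop. 3.3, Thm. 4.8]. They concern the sets $\{e^{-2\pi ip_l/n}\}_{l\le d}$ and $\{e^{-2\pi iz_l/n}\}_{l\le d}$. Because these sets are disjoint, the monodromy of (17) is irreducible. It is finite if and only if both sets consist of roots of unity and their images under every Galois automorphism interlace on the unit circle.

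The kernel of $\tilde P(n\vartheta)$ on the solution space is monodromy invariant. It is not the whole space, since $\sigma\ne0$, so it is trivial. Also, the continuations of $y$ span the solution space. Hence $\sigma$ has finitely many branches exactly when the monodromy is finite. The singularities of (17) are regular, so this is equivalent to $\sigma$ being algebraic.

**Finite monodromy.** Put $\lambda=(\gamma-1)/(\gamma+1)\in(-1,1)$. The two sets are the roots of
$$
A(\zeta)=\frac{(\zeta^n-1)(\zeta^m-1)}{\zeta-1},\qquad B_\lambda(\zeta)=\frac{\zeta^{n+m}-1+\lambda(\zeta^n-\zeta^m)}{\zeta-1},
$$
because, for every $\lambda$ and $\zeta=e^{2\pi is/n}$,
$$
(1-\lambda)\cot\pi s+(1+\lambda)\cot\frac{\pi s}\theta=2i\,\frac{B_\lambda(\zeta)}{A(\zeta)}. \tag{18}
$$
If $\theta=1$ the sets are $\{1\}$ and $\{-1\}$, and the monodromy is finite. Assume $\theta\ne1$. Let $\mathcal I$ be the set of real $\lambda'$ for which the roots of $B_{\lambda'}$ lie on the unit circle and strictly interlace those of $A$.

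We claim that the monodromy is finite if and only if $\lambda$ is an algebraic integer with all its conjugates in $\mathcal I$.

Suppose the monodromy is finite. As a coefficient of $(\zeta-1)B_\lambda$, the number $\lambda$ is a real cyclotomic integer, so its conjugates are real. An automorphism sending $\lambda$ to $\lambda'$ permutes the roots of $A$ and sends those of $B_\lambda$ to those of $B_{\lambda'}$. Hence $\lambda'\in\mathcal I$. Conversely, if the condition holds, the roots of $B_\lambda$ are algebraic integers with all conjugates on the unit circle. They are roots of unity by Kronecker's theorem, and the criterion of [23] is met. This proves the claim.

Interlacing holds exactly when all residues of (18) are nonzero and of one sign. Up to a factor $\pi$, these residues are $1-\lambda'$ (present if $n>1$), $\theta(1+\lambda')$ (present if $m>1$), and the sum of these two numbers.

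- If $n,m>1$, then $\mathcal I=(-1,1)$. The norm of $\lambda$ is an integer of modulus less than one, so $\lambda=0$ and $\gamma=1$.
- If $m=1$ and $n=2$, then $\mathcal I=(-3,1)$. By Kronecker's theorem, the algebraic integers with all conjugates in $[-2,2]$ are the elements of $2\cos(\pi\mathbb Q)$. Applied to $\lambda+1=2\gamma/(1+\gamma)$, this gives case 3.
- If $m=1$ and $n\ge3$, then $\mathcal I=(-\frac{n+1}{n-1},1)\subset(-2,1)$. So $\lambda$ is conjugate to $2\cos(2\pi/k)$ with $k\in\{3,4,5\}$. As $|\lambda|<1$, either $\lambda=0$ or $\lambda=(\sqrt5-1)/2$. In the second case $\gamma=\sqrt5+2$, and the conjugate $-(\sqrt5+1)/2$ lies in $\mathcal I$ exactly when $n\le4$.
- The case $n=1<m$ follows from the symmetry $(n,m,\lambda)\to(m,n,-\lambda)$, which fixes $A$ and $B_\lambda$ and inverts $\gamma$. ∎

## 8. Fluctuations

The factor $\Phi$ also determines the global two-point correlations.

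**Theorem 3.** Let $\theta,\gamma>0$. Let $V$ satisfy (2) and be smooth on $(0,\infty)$, with $(xV')'>0$ there. Let $f\in C^1(0,\infty)$ be real, with $xf'(x)=O(x^{p_1/2})$ at $0$ and $f'$ of at most polynomial growth at infinity. Then, under (1),
$$
\sum_if(x_i)-\mathbb E\sum_if(x_i)
$$
converges in law to a centred Gaussian with variance
$$
S(f)=\frac1\kappa\int_0^b\Big(\frac d{dy}\int_0^1f(yx)\,d\omega(x)\Big)^2y\,dy. \tag{19}
$$
The variances also converge to $S(f)$.

The proof is in the Appendix. By polarization, for real $k,l\ge p_1/2$,
$$
\lim_{N\to\infty}\operatorname{Cov}\Big(\sum_ix_i^k,\sum_ix_i^l\Big)=\frac{kl}{k+l}\,\frac{b^{k+l}}{\kappa\,\Phi(k)\Phi(l)}. \tag{20}
$$
As a check, take $V=x$. By homogeneity $\sum x_i$ has a gamma law with shape $N+\kappa N(N-1)/2$ and rate $N$. Its variance tends to $\kappa/2$, in agreement with (12) and (20).

YAMW hoped that the effective potential would also give the two-level correlations. Take their example $\theta=2$, $V=2x$, $0<\gamma<1$. By (15) and (20),
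$$
\operatorname{Var}\sum x_i\to\frac{b^2\nu^2}2,\qquad\nu>\frac13 .
$$
The potential (13) is now a positive combination of $x$ and $\int\ln(x+y)\,d\mu(y)$. It satisfies the hypotheses of Theorem 3 up to an additive constant, because $\int xy(x+y)^{-2}d\mu(y)$ is positive and $O(x^{z_1})$. The effective MB ensemble has the same $b$, but its limiting variance is $b^2/18$. So the two ensembles share their density and have different two-point functions, already on the global scale.

## 9. Summary and conclusion

One Wiener–Hopf factor, (4), determines the hard-edge density of the γ-ensembles, their effective potential, the quadratic phase boundary and the global fluctuations. For polynomial potentials, the density is of hypergeometric type for rational $\theta$, and is algebraic only in the cases of Theorem 2.

We have not computed the density when the support is $[a,b]$ with $a>0$, nor for the exponential interaction also considered in [1]. Both lead to convolution equations on a bounded interval, where a single factorization does not suffice. We make no claim about local statistics.

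## Appendix

We prove Theorem 3 in the variables $u_i=\ln x_i$, and regard $f$ and $\mu$ as living on the $u$-axis. Write $L=\sum_i\delta_{u_i}$, $p=p_1$ and $t_*=\ln b$. Call $f\in C^1(\mathbb R)$ *admissible* if $f'=O(e^{pu/2})$ at $-\infty$ and $f'$ grows at most exponentially at $+\infty$. Then (19) reads
$$
S(f)=\frac1\kappa\int_{-\infty}^{t_*}(w*f')^2 .
$$

The jpd is proportional to $e^{-H}$, where
$$
H=N\sum_iW(u_i)-\Big(1+\frac{\kappa(N-1)}2\Big)\sum_iu_i-\sum_{i<j}h(u_i-u_j),
$$
$$
h(u)=h_0(u)-\frac{\kappa u}2=\ln\Big|2\sinh\frac u2\Big|+\gamma\ln\Big|2\sinh\frac{\theta u}2\Big| .
$$
By (10), $\psi$ is smooth and positive on $(-\infty,t_*)$, and $\psi(u)\le Ce^{au}$ for $0<a<\min(\varepsilon,z_1)$. Fix such an $a$ and put $\delta=(p-a)/2$. Then $0<\delta<p/2\le z_1$. Define
$$
\|\varphi\|^2=\int_{-\infty}^{t_*}e^{-2\delta u}\varphi(u)^2\,du .
$$
This norm is finite for $\varphi=f'$ when $f$ is admissible.

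**Step 1: two a priori bounds.** For every weak neighbourhood $O$ of $\mu$, every $k>0$ and all large $N$,
$$
\mathbb P(L/N\notin O)\le e^{-cN^2},\qquad\mathbb E\sum_ie^{ku_i}\le C_kN. \tag{A1}
$$

For the first bound, return to the variable $x$ and put $R(x,y)=\frac12[V(x)+V(y)-Q(x,y)]$. Then $I=\iint R$, and $R\ge\frac14[V(x)+V(y)]-C$. The jpd is $Z^{-1}e^{-\sum_{i\ne j}R(x_i,x_j)}\prod_ie^{-V(x_i)}$. Since $\sigma$ has finite entropy, Jensen's inequality gives $Z\ge e^{-N^2I(\mu)-CN}$.

With $I_M=\iint\min(R,M)$ we have $\sum_{i\ne j}R(x_i,x_j)\ge N^2I_M(L/N)-NM$. It therefore suffices that $\inf_{O^c}I_M>I(\mu)$ for some $M$, where $O$ is taken open. If this failed, near-minimizers of $I_M$ in $O^c$ would be tight as $M\to\infty$, by the lower bound on $R$. A limit point would be a second minimizer of $I$, which is impossible.

For the second bound, integrate by parts with the vector field $(e^{ku_i})_i$. Since $(e^{ku}-e^{kv})h'(u-v)\le C(e^{ku}+e^{kv})$, we get
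$$
\mathbb E\sum_ie^{ku_i}\big(W'(u_i)-C'\big)\le0,
$$
with $C'$ independent of $N$. As $W'\ge0$ and $W'\to\infty$, the bound follows.

**Step 2: a Poincaré inequality.** Choose $A$ with $\mu((-A,A))>7/8$. The set
$$
\mathcal G=\{u_1<\dots<u_N:\ u_{\lceil N/4\rceil}>-A,\ u_{\lceil3N/4\rceil}<A\}
$$
is convex. By (A1), the ordered particles lie in it with probability at least $1-e^{-cN^2}$. On $\mathcal G$,
$$
\operatorname{Hess}H(v,v)=N\sum_iW''(u_i)v_i^2+\sum_{i<j}|h''(u_i-u_j)|\,(v_i-v_j)^2,
$$
and $|h''(u)|\ge ce^{-p|u|}$.

Let $J$ be the set of indices between $\lceil N/4\rceil$ and $\lceil3N/4\rceil$. For $j\in J$ we have $W''(u_j)\ge c$ and $|h''(u_i-u_j)|\ge ce^{-p|u_i|}$. Average the inequality $v_i^2\le2(v_i-v_j)^2+2v_j^2$ over $j\in J$. This gives
$$
\sum_ie^{-p|u_i|}v_i^2\le\frac CN\operatorname{Hess}H(v,v).
$$

The Brascamp–Lieb inequality [24] states that $\operatorname{Var}F\le\mathbb E\langle\nabla F,(\operatorname{Hess}H)^{-1}\nabla F\rangle$ for a density $e^{-H}$ with $\operatorname{Hess}H>0$ on a convex set. We apply it on $\mathcal G$, and treat the complement by the Cauchy–Schwarz inequality. For symmetric $C^1$ functions $F$ with $\mathbb EF^4$ polynomially bounded in $N$, the result is
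$$
\operatorname{Var}F\le\frac CN\,\mathbb E\sum_ie^{p|u_i|}(\partial_iF)^2+o(1). \tag{A2}
$$
For admissible $f$, the function $e^{p|u|}f'^2$ is continuous and bounded at $-\infty$. So (A1) and (A2) give
$$
\limsup_N\operatorname{Var}L(f)\le C\int e^{p|u|}f'^2\,d\mu\le C\|f'\|^2. \tag{A3}
$$

**Step 3: special test functions.** Let $\xi\in C_c^\infty(-\infty,t_*)$, and put $D(u,v)=(\xi(u)-\xi(v))h'(u-v)$. This function is smooth, symmetric and bounded, with $D(u,u)=\beta\xi'(u)$ and
$$
|\partial_1D|+|\partial_1\partial_2D|\le Ce^{-p|u|}.
$$
Hence the function
$$
f_\xi(u)=\Big(\frac\kappa2-W'(u)\Big)\xi(u)+\int D(u,v)\,d\mu(v)
$$
is admissible.

Put $X=N^{-1}\sum_i[\xi'(u_i)-\xi(u_i)\partial_iH]$. Integration by parts gives
$$
\mathbb E[XF]=-\frac1N\,\mathbb E\sum_i\xi(u_i)\,\partial_iF, \tag{A4}
$$
and in particular $\mathbb EX=0$. With $\xi_1=(1-\beta/2)\xi'+(1-\kappa/2)\xi$, direct calculation gives
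$$
X=L\big((\kappa/2-W')\xi\big)+\frac1{2N}\sum_{i,j}D(u_i,u_j)+\frac1NL(\xi_1).
$$
Therefore
$$
\partial_i\big(X-L(f_\xi)\big)=\int\partial_1D(u_i,v)\,d\Big(\frac LN-\mu\Big)(v)+\frac{\xi_1'(u_i)}N .
$$
This is at most $Ce^{-p|u_i|}(\Delta_N+1/N)$ in modulus, where $\Delta_N$ is the bounded-Lipschitz distance between $L/N$ and $\mu$.

Put $Y=L(f_\xi)-\mathbb EL(f_\xi)$. By (A1) and (A2), $X-Y\to0$ in $L^2$. Apply (A4) with $F=e^{itY}$, and let $S_\xi=-\int\xi f_\xi'\,d\mu$. We obtain
$$
\frac d{dt}\mathbb Ee^{itY}=-tS_\xi\,\mathbb Ee^{itY}+o(1),
$$
locally uniformly in $t$. So $Y$ converges in law to a centred Gaussian with variance $S_\xi$. Taking $F=Y$ in (A4) and using (A3) shows that $\mathbb EY^2\to S_\xi$.

**Step 4: the variance.** Let $\Phi_\pm$ be the operators with two-sided Laplace multipliers $\Phi(\pm s)$, and let $H^r$ denote the Sobolev spaces on $\mathbb R$. By Lemma 1(d), $\Phi_\pm$ are isomorphisms $e^{cu}H^r\to e^{cu}H^{r-1/2}$ for $|c|<z_1$.

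We have $\Phi_+^{-1}\eta=w*\eta$ and $\Phi_+\eta=\eta+(g-\mathbf 1_{u>0})*\eta'$. So $\Phi_+^{\pm1}$ are convolutions with kernels supported in $[0,\infty)$. Their transposes $\Phi_-^{\pm1}$ have kernels supported in $(-\infty,0]$.

Put $\eta=\xi\psi$. As $\xi$ varies, $\eta$ runs over all of $C_c^\infty(-\infty,t_*)$. The differentiated EL equation is
$$
W'(u)=\frac\kappa2+\mathrm{p.v.}\!\int h'(u-v)\psi(v)\,dv\qquad(u<t_*).
$$
It gives $f_\xi=-h*\eta'$ on $(-\infty,t_*)$. Since $h*\eta''=h_0*\eta''$, equation (3) and Lemma 1(a) yield
$$
f_\xi'=-\kappa\,\Phi_+\Phi_-\eta\quad\text{on }(-\infty,t_*). \tag{A5}
$$
Thus $w*f_\xi'=-\kappa\Phi_-\eta$ on $(-\infty,t_*)$, while $\Phi_-\eta$ vanishes on $(t_*,\infty)$. Consequently
$$
S(f_\xi)=\kappa\int(\Phi_-\eta)^2=\kappa\int\eta\,\Phi_+\Phi_-\eta=S_\xi .
$$

**Step 5: general test functions.** The functions (A5) are dense for the norm $\|\cdot\|$. To see this, let $\chi\in e^{-\delta u}L^2$ be supported in $(-\infty,t_*]$ and annihilate all of them. Then $\Phi_+\Phi_-\chi$ is supported in $[t_*,\infty)$. Applying $\Phi_+^{-1}$ shows that the same holds for $\Phi_-\chi$. But $\Phi_-\chi$ is also supported in $(-\infty,t_*]$, and it is locally in $H^{-1/2}$. No nonzero distribution supported at one point lies in $H^{-1/2}$. Hence $\Phi_-\chi=0$, and so $\chi=0$.

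Given an admissible $f$, we can therefore choose $\xi$ with $\|f'-f_\xi'\|$ as small as we like. By (A3), the limiting upper bound on $\operatorname{Var}L(f-f_\xi)$ is then small. By Young's inequality and $\int w=1$,
$$
|S(f)^{1/2}-S(f_\xi)^{1/2}|\le C\|f'-f_\xi'\| .
$$
The convergence in law and of variances thus passes from $f_\xi$ to $f$. ∎

## References

[1] S. Yadav, K. Alam, K. A. Muttalib and D. Wang, Generalized random matrix model with additional interactions, arXiv:1908.03726.

[2] S. Yadav, K. Alam, K. A. Muttalib and D. Wang, Nonmonotonic confining potential and eigenvalue density transition for generalized random matrix model, arXiv:2010.08856.

[3] K. Alam, S. Yadav and K. A. Muttalib, On the computation of density and two-point correlation functions of a class of random matrix ensembles, arXiv:2010.10330.

[4] K. A. Muttalib, J. Phys. A **28** (1995) L159.

[5] A. Borodin, Nucl. Phys. B **536** (1999) 704.

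[6] T. Claeys and S. Romano, Biorthogonal ensembles with two-particle interactions, Nonlinearity **27** (2014) 2419.

[7] D. Wang, Hard edge universality of Muttalib–Borodin ensembles with real parameter θ, arXiv:2312.14840.

[8] D. Wang and S.-X. Xu, Hard to soft edge transition for the Muttalib–Borodin ensembles with integer parameter θ, arXiv:2501.16746.

[9] I. K. Kostov, Mod. Phys. Lett. A **4** (1989) 217.

[10] B. Eynard and J. Zinn-Justin, Nucl. Phys. B **386** (1992) 558.

[11] G. Borot and B. Eynard, with a section by A. Weisse, Root systems, spectral curves, and analysis of a Chern–Simons matrix model for Seifert fibered spaces, arXiv:1407.4500.

[12] K. Johansson, Duke Math. J. **91** (1998) 151.

[13] J. Breuer and M. Duits, J. Amer. Math. Soc. **30** (2017) 27.

[14] C. Charlier, Asymptotics of Muttalib–Borodin determinants with Fisher–Hartwig singularities, arXiv:2103.09204.

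[15] G. Borot, A. Guionnet and K. K. Kozlowski, Large-N asymptotic expansion for mean field models with Coulomb gas interaction, Int. Math. Res. Not. (2015) 10451.

[16] A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, Ann. Appl. Probab. **22** (2012) 1101.

[17] G. Borot, A. Guionnet and K. K. Kozlowski, Asymptotic expansion of a partition function related to the sinh-model, arXiv:1412.7721.

[18] V. S. Buyarov and E. A. Rakhmanov, Sb. Math. **190** (1999) 791.

[19] G. Lambert, M. Ledoux and C. Webb, Ann. Probab. **47** (2019) 2619.

[20] P. Bourgade, L. Erdős and H.-T. Yau, Universality of general β-ensembles, arXiv:1104.2272.

[21] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[22] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[23] F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. **95** (1989) 325.

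[24] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22** (1976) 366.
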